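\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NLk}{\operatorname{N}_{L,k}}
\newcommand{\eNLk}{\tilde{\operatorname{N}}_{L,k}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\begin{document}
\title[Sums of $k$ units: a short proof]{Rational integers as sums of units -- a short proof in the quadratic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How often is a rational integer a sum of at most $k$ units of a real quadratic field? Frei, Widmer and Ziegler answered this with an asymptotic formula. We give a short proof of their formula, which needs no unit equations and makes the error term uniform in the field.
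\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Jarden and Narkiewicz \cite{JN}, the sums of at most $k$ units of a number field meet $\Z$ in a set of density zero. Their Problem C asks for a quantitative version.

\begin{problem}[Jarden and Narkiewicz, 2007]
Given a number field $L$ and $k\geq 1$, determine the asymptotic number of integers $1\leq n\leq X$ that can be written with at most $k$ summands from $\OO_L^\times$.
\end{problem}

Frei, Widmer and Ziegler \cite{FWZ} settled this for quadratic fields, where only the real case presents any difficulty. The purpose of this note is to give a simpler proof of their theorem.

Let $L\subseteq\R$ be a real quadratic field with fundamental unit $\eta>1$, let $k\geq 1$ be an integer, and let $X\geq 2$. As in \cite{FWZ}, $\NLk$ denotes the set of rational integers that are sums of at most $k$ units of $\OO_L$, the empty sum included, and $\NLk(X)$ is the number of its elements in $[-X,X]$. We abbreviate
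\[
  \rho:=\lfloor k/2\rfloor,\qquad \lambda:=\frac{\log X}{\log\eta}.
\]

\begin{theorem}\label{thm:main}
We have
\[
  \NLk(X)=c_k(2\lambda)^\rho+O_k\bigl((1+\lambda)^{\rho-1}\bigr),
  \qquad
  c_k=\begin{cases}1/\rho!&\text{for even $k$,}\\ 3/\rho!&\text{for odd $k$.}\end{cases}
\]
\end{theorem}

Since $1+\lambda\asymp_L\log X$, this contains \cite[Theorem 1]{FWZ}, where the error term is $O_{k,L}((\log X)^{\rho-1})$. The implied constant above does not depend on $L$.

Define $\eNLk$ and $\eNLk(X)$ in the same way, but with \emph{exactly} $k$ summands.

\begin{corollary}\label{cor:exact}
We have $\eNLk(X)=\tilde c_k(2\lambda)^\rho+O_k((1+\lambda)^{\rho-1})$, where
\[
  \tilde c_k=\begin{cases}
  1/\rho!&\text{for even $k$,}\\
  3/\rho!&\text{for odd $k\geq 3$ if $L=\Q(\sqrt5)$,}\\
  2/\rho!&\text{otherwise.}
  \end{cases}
\]
\end{corollary}

The second case is a correction to \cite[Corollary 1]{FWZ}, which has $2/\rho!$ for all odd $k$. It arises because every unit of $\Q(\sqrt5)$ is a sum of two units.

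The only earlier proof of the asymptotic formula that we know is the one in \cite{FWZ}. It has three parts. An induction on minimal vanishing subsums rewrites each element of $\NLk$ as a sum of traces of units and of terms from a finite set. Weighted sums of traces are then counted. Finally, a case analysis bounds the number of tuples that represent the same integer. The first and last parts use the finiteness of the set of non-degenerate solutions of unit equations.

Our main observation is that the first part can be replaced by rounding. For most $n\in\NLk$, a representation of $n$ has $\rho$ large and $\rho$ small terms. The difference between $n$ and the trace of the sum of the large terms is then a rational integer, and it is so small that it must be $0$, or possibly $\pm1$ when $k$ is odd. We never need to match the small terms with conjugates of the large ones. Nor do we need to count coincidences: they are harmless for the upper bound, and for the lower bound we use a family in which there are none.

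Two ideas are taken from \cite{FWZ}: that sums of traces give the main term, and that units of widely different sizes should be used for the lower bound \cite[Lemma 4]{FWZ}. Our Lemma \ref{lem:size} is an explicit substitute for \cite[Lemma 2]{FWZ}. Its proof rests on the classical norm argument that Garsia \cite{Garsia} used to separate sums of powers of a Pisot number. The uniqueness argument in Section \ref{sec:count} is the usual one for lacunary expansions.

Sums of few units have also been studied in other fields. Nagell \cite{Nagell} determined the fields of unit rank at most one in which $1$ is a sum of two units. Tinkov\'a, Visser and Yatsyna \cite{TVY} showed that infinitely many rational integers are sums of two units only in fields with a real quadratic subfield. Effective results for two and three summands are due to Visser and Ziegler \cite{VZ} and to Premstaller, Vondru\v{s}ka and Ziegler \cite{PVZ}. For sums of units counted up to association, see \cite{FTZ}. None of these results is used below.

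The note is arranged as follows. Section \ref{sec:red} contains the rounding argument, and Section \ref{sec:count} constructs many distinct sums of traces. These give the upper and the lower bound in Theorem \ref{thm:main}, as we check in Section \ref{sec:proof}. Section \ref{sec:exact}, which is not needed for the theorem, proves Corollary \ref{cor:exact}.

\section{Reduction to trace sums by rounding}\label{sec:red}

Write $x'$ for the conjugate of $x\in L$, and $\Tr x=x+x'$. The units of $\OO_L$ are the numbers $u=\pm\eta^a$ with $a\in\Z$, and they satisfy $|u'|=1/|u|$. Moreover,
\[
  \eta>3/2,
\]
for otherwise $0<\eta-1/\eta<1$ and $2<\eta+1/\eta<3$, although one of these two numbers is the integer $\Tr\eta$. For $Y\geq1$, the set
\[
  U(Y):=\{u\in\OO_L^\times : 1\leq|u|\leq Y\}
\]
has $2\lfloor\log Y/\log\eta\rfloor+2$ elements. Hence
\begin{equation}\label{eq:U}
  \#U(cX)=2\lambda+O_c(1)\qquad\text{for every } c\geq 1/2.
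\end{equation}
Put $\delta:=k-2\rho\in\{0,1\}$ and $E:=\{e\in\Z:|e|\leq\delta\}$, so that $c_k=\#E/\rho!$.

\begin{proposition}\label{prop:red}
Let $k\geq2$ and $K:=(k+1)^{k-1}$. Every $n\in\NLk$ with $|n|\leq X$ has one of the following forms, with all $v_i\in U(KX)$:
\begin{enumerate}[\upshape(a)]
\item $n=\Tr(v_1+\cdots+v_\rho)+e$, where $e\in E$;
\item $n=v_1+\cdots+v_\ell+\theta$, where $0\leq\ell<\rho$ and $|\theta|\leq k^2$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:red}}

We first bound the size of the summands.

\begin{lemma}\label{lem:size}
Let $s=u_1+\cdots+u_r$ be a sum of $r\geq 1$ units in which no non-empty subsum vanishes. Then $|u_i|\leq(r+1)^{r-1}|s|$ for all $i$.
\end{lemma}

\begin{proof}
Order the terms so that $|u_1|\geq\cdots\geq|u_r|$, and let $s_i:=u_1+\cdots+u_i$. This is a non-zero algebraic integer with $|s_i'|\leq r/|u_i|$, so
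\[
  1\leq|s_is_i'|\leq r|s_i|/|u_i|.
\]
Thus $|s_{i-1}|\leq|s_i|+|u_i|\leq(r+1)|s_i|$ for $2\leq i\leq r$, and $|u_1|=|s_1|\leq(r+1)^{r-1}|s_r|$.
\end{proof}

The integer $0$ has the form (b), so let $n\neq0$. Take a representation of $n$ by as few units as possible, together with its conjugate:
\[
  n=u_1+\cdots+u_r=u_1'+\cdots+u_r',\qquad r\leq k.
\]
By minimality, neither sum has a vanishing subsum. By Lemma \ref{lem:size}, all their terms have modulus at most $KX$.

Call a unit \emph{large} if its modulus exceeds $k$, and \emph{small} if its modulus is less than $1/k$. Conjugation interchanges large and small units. If one of our two sums has fewer than $\rho$ large terms, then $n$ has the form (b), since the other terms contribute at most $k^2$ in modulus.

Otherwise, the first sum has at least $\rho$ large and at least $\rho$ small terms. Hence
\[
  n=A+B+w,
\]
where $A$ is a sum of $\rho$ large terms, $B$ is a sum of $\rho$ small terms, and $w$ is the sum of the at most $\delta$ terms left over. So either $w=0$, or $\delta=1$ and $w$ is a unit. Passing to the conjugate sum $n=B'+A'+w'$ if necessary, we may assume that $|w|\leq\delta$. Now
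\[
  e:=n-\Tr A=B-A'+w
\]
is a rational integer, and $B-A'$ is a sum of $2\rho$ small units. Therefore
\[
  |e|<2\rho/k+\delta\leq1+\delta.
\]
Thus $e\in E$, and $n$ has the form (a).\qed

\section{Counting separated trace sums}\label{sec:count}

Let $\rho\geq1$ and $G\geq11$. For Theorem \ref{thm:main} we only need $G=11$. We call a tuple $\vv=(v_1,\ldots,v_\rho)\in U(X/2)^\rho$ \emph{$G$-separated} if
\[
  |v_i|\geq G|v_{i+1}|\quad\text{for }1\leq i\leq\rho,\qquad\text{where }v_{\rho+1}:=1,
\]
and we write $T(\vv):=\Tr(v_1+\cdots+v_\rho)$.

\begin{proposition}\label{prop:count}
There are at least $(2\lambda)^\rho/\rho!+O_{\rho,G}((1+\lambda)^{\rho-1})$ tuples that are $G$-separated. As $\vv$ runs through them and $e$ through $\{0,\pm1\}$, the integers $T(\vv)+e$ are pairwise distinct and lie in $[-X,X]$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:count}}

Choose $\rho$ elements of $U(X/2)$ in succession, so that the modulus of each differs by a factor of at least $G$ from $1$ and from the moduli of the earlier ones. As $\eta>3/2$, only $O_{\rho,G}(1)$ units are excluded at each step. By \eqref{eq:U}, there are $(2\lambda+O_{\rho,G}(1))^\rho$ such sequences. Sorting a sequence by decreasing modulus gives a $G$-separated tuple, and each tuple arises at most $\rho!$ times. This proves the first claim.

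Now let $n=T(\vv)+e$. Since $|v_i'|\leq|v_i|$ and $|v_1'|+|e|\leq2|v_{\rho+1}|$, we have
\[
  |n-v_1|\leq2\sum_{i=2}^{\rho+1}|v_i|<2|v_1|\sum_{j=1}^\infty11^{-j}=\frac{|v_1|}{5}.
\]
Hence $4/5<n/v_1<6/5$, and in particular $|n|<X$. If also $n=T(\vw)+f$ with $\vw$ a $G$-separated tuple and $f\in\{0,\pm1\}$, then the same bounds hold for $n/w_1$. So the unit $v_1/w_1$ lies strictly between $2/3$ and $3/2$, which forces $v_1=w_1$. Subtracting $\Tr v_1$ from $n$ and repeating the argument, we find $\vv=\vw$, and then $e=f$.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $k=1$ we have $\NLk=\{0,\pm1\}$ and $c_k=3$, so let $k\geq2$.

For $e\in E$, the integer $T(\vv)+e$ is a sum of $2\rho+|e|\leq k$ units. Proposition \ref{prop:count} with $G=11$ therefore gives
\[
  \NLk(X)\geq\frac{\#E}{\rho!}(2\lambda)^\rho+O_k\bigl((1+\lambda)^{\rho-1}\bigr).
\]

For the upper bound we use Proposition \ref{prop:red}. Let $M:=\#U(KX)$, so that $M=2\lambda+O_k(1)$ by \eqref{eq:U}. An integer of the form (a) is determined by $e$ and the multiset $\{v_1,\ldots,v_\rho\}$. In (b) there are at most $(M+1)^{\rho-1}$ values of $v_1+\cdots+v_\ell$, and at most $2k^2+1$ integers lie within distance $k^2$ of each. Hence
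\begin{align*}
  \NLk(X)&\leq\#E\binom{M+\rho-1}{\rho}+(2k^2+1)(M+1)^{\rho-1}\\
  &=\frac{\#E}{\rho!}(2\lambda)^\rho+O_k\bigl((1+\lambda)^{\rho-1}\bigr).
\end{align*}
As $c_k=\#E/\rho!$, the theorem follows.\qed

\section{Sums of exactly $k$ units}\label{sec:exact}

We now prove Corollary \ref{cor:exact}. For $k=1$ we have $\eNLk=\{\pm1\}$, so let $k\geq2$. Apply Proposition \ref{prop:count} with $G=(2k)^{2k}$. Up to the error term, the integers $T(\vv)+e$ with $e\in E$ exhaust $\NLk\cap[-X,X]$, by Theorem \ref{thm:main}, and each $e$ contributes $(2\lambda)^\rho/\rho!$ of them. Those with $|e|=\delta$ lie in $\eNLk$. It remains to show that, for odd $k$, we have $T(\vv)\in\eNLk$ if and only if $L=\Q(\sqrt5)$.

If $L=\Q(\sqrt5)$, we can split the term $v_1$ as $v_1\eta^{-1}+v_1\eta^{-2}$. Conversely, suppose that $T(\vv)=u_1+\cdots+u_k$ with units $u_i$. Then
\[
  v_1+v_1'+\cdots+v_\rho+v_\rho'-u_1-\cdots-u_k=0.
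\]
Partition these $4\rho+1<2k$ terms into minimal vanishing subsums. If $x$ is a term of one such block, the other terms of the block add up to $-x$ and have no vanishing subsum. By Lemma \ref{lem:size}, their moduli are less than $G|x|$. So the $2\rho$ terms $v_i,v_i'$ lie in different blocks. Every block has at least two terms, and hence one block has exactly three.

Dividing this block by one of its terms, we obtain a unit $u$ such that $1-u$ is also a unit. From $uu'=\pm1$ and $1-\Tr u+uu'=\pm1$ we see that $(\Tr u,uu')$ is $(1,1)$, $(3,1)$ or $(\pm1,-1)$. Thus $(u-u')^2\in\{-3,5\}$, and since $L$ is real, $L=\Q(\sqrt5)$.\qed

\end{document}
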